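# Lifetime of the Coherent Backscattering Dip and Line Shape of the Cone Rebirth around a Vorticity Filament

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vorticity filament in a reverberating cavity turns the coherent backscattering cone into a dip, and is predicted to restore it at half-integer circulation. The existing theory assumes a Poisson law for the number of loops made by the acoustic paths. We remove this assumption. For any cavity shape, reciprocal wall and flow, the interference term is a positive superposition of those of rings with one reflector. This gives an explicit bound on the dip, which decays exponentially with travel time at a rate set by the most negative eigenvalue of the wall reflection operator. The Poisson law therefore fails at late times. We derive the curve that replaces it, uniformly in the circulation, and solve a circular cavity at all times.

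---

A wave that returns to its source after many scattering events interferes with the wave that took the same route in reverse. In a reciprocal medium the two are in phase, and the mean intensity doubles within the coherent backscattering cone (CBC) [1].

Breaking reciprocity usually erases the cone, as with Faraday rotation [2] or solid rotation of a fluid [3]. Timed dephasing can revive it [4], and a fiber loop that gives all paths the same nonreciprocal phase can invert it [5]. A vorticity filament offers a further possibility, because it acts on sound as an Aharonov-Bohm flux [6]. A path with $n$ loops around it differs in phase from its reverse by $\Delta\varphi=4\pi\alpha n$. Here $\alpha=\Gamma/\lambda c$, with $\Gamma$ the circulation, $\lambda$ the wavelength and $c$ the sound speed. Aubry and Roux [7] observed a dip in a rough cavity and described the enhancement factor by

$$E=\sum_n p_n\,[1+\cos 4\pi n\alpha],\tag{1}$$

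where $p_n$ is the loop distribution of the returning paths. They assumed a Poisson law of mean $\beta$, which gives

$$E=1+\mathrm{Re}\,\exp[\beta(e^{4\pi i\alpha}-1)],\tag{2}$$

and found $\beta$ to grow linearly with travel time. The rebirth of the cone at $\alpha=1/2$ is the analogue of the Altshuler-Aronov-Spivak oscillation [8]. For chaotic billiards a Gaussian loop law has been used instead, with a variance left as a system-dependent constant [9].

In this Letter, we obtain the properties of Eq. (1) from the reflection law, with no assumption on $p_n$. The main result is a bound on the depth of the dip that holds at finite time for every geometry and flow. We then determine the whole late-time curve $E(\alpha)$. The proofs are in the Supplemental Material.

We work in the approximation of Eq. (1): each ray interferes with its reverse, and the flow adds phases without bending rays. The cavity is bounded, with a piecewise smooth wall, and $\tau$ is its longest flight time. A state $\xi$ consists of a wall point and an inward direction. The states carry the cosine-law probability measure $\sigma$, and incident rays are labeled by the direction they come from.

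The wall is a positivity-preserving operator $W$ on $L^2(\sigma)$ that maps incident to reflected intensity at the same point. It is lossless, $W1=1$, and reciprocal, $W=W^\dagger$. We say that it has *memory at most* $\mu$, with $0\le\mu<1$, if

$$-\mu\le W\le 1,\qquad\text{and we set}\quad \epsilon=\frac{1-\mu}{1+\mu}.\tag{3}$$

A Lambertian wall is the average over directions, $W=\Pi$, and has $\mu=0$. A wall with diffuse fraction $1-p>0$ is $W=(1-p)\Pi+pW'$, with $W'$ any other reciprocal lossless law, and satisfies Eq. (3) with $\mu=p$. Maxwell's wall is the case of specular $W'$.

The flow may be any rule that assigns to paths a phase $\Delta\varphi$ that is additive and odd under reversal. For a filament, $n$ counts the signed crossings of a cut drawn from the filament to the wall, away from the transducer.

The transducer emits a square-integrable phase-space density $g\ge0$ and receives with the pattern $Pg$, where $P$ reverses velocities. Let $\mathcal T_t$ transport a density for a time $t$, weighting each path by $e^{i\Delta\varphi}$. The interference term is $C(t)=\langle Pg,\mathcal T_tg\rangle$, with brackets denoting phase-space averages. The background $L(t)$ is the same quantity without phases. For a filament, $1+C/L$ is exactly Eq. (1).

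Measurements use a time gate, which we take to be

$$G_m(t)=\frac{\kappa^mt^{m-1}e^{-\kappa t}}{(m-1)!}.\tag{4}$$

It has center $\bar t=m/\kappa$ and rms width $\bar t/\sqrt m$. We write $C_m=\int G_mC\,dt$, $L_m=\int G_mL\,dt$ and $E_m=1+C_m/L_m$. Uniform absorption only shifts $\kappa$, and $m=1$ describes a continuous-wave experiment with absorption rate $\kappa$.

The gate and the wall combine into a single number $\eta\in(0,1)$. Let $\omega$ be the unique root in $(0,\pi/\tau)$ of

$$\omega\tan\frac{\omega\tau}{2}=\epsilon(\Lambda+\kappa),\qquad\Lambda=\sqrt{\kappa^2+\omega^2},\qquad\text{and set}\quad\eta=\frac\kappa\Lambda,\quad h=\frac{1-\eta}{2\sqrt\eta}.\tag{5}$$

Our first result is an exact representation. *For every cavity, wall and flow as above, there is a positive $2\times2$ matrix-valued measure $\nu$, of total trace $\langle g^2\rangle$ and independent of $m$, such that*

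$$C_m=\int\mathrm{tr}\,[A_m(\phi)\,\nu(d\phi)],\qquad A_m(\phi)=K_0(P_\phi K_0)^{m-1},\tag{6}$$

$$K_0=\begin{pmatrix}1&0\\0&-\eta\end{pmatrix},\qquad P_\phi=\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}.$$

The matrix $A_m(\phi)$ describes $m$ laps of a ring that encloses a phase $\phi$ and contains one reflector of transmission $(1+\eta)/2$. No cavity can therefore produce a more negative interference term than the best such ring.

Let $U_{m-1}$ be the Chebyshev polynomial of the second kind. For odd $m$, put $s_m=-\min_{y\in\mathbb R}U_{m-1}(y)$. Diagonalizing $A_m$ gives

$$C_m\ge-B_m\langle g^2\rangle,\qquad B_m=\eta^{m/2}\Big(hs_m+\sqrt{1+h^2s_m^2}\Big)\le(1+hm)\,\eta^{m/2}.\tag{7}$$

The same inequality also controls the background. Let $g_j$ be the flow-free density at time $t$ averaged with $G_j(t)$, with $g_0=g$. The number $\mathcal N_j=\langle g_j^2\rangle/\langle g\rangle^2$ measures how unevenly it fills the cavity. *For odd $m$, any $0\le j<m/2$ and every flow,*

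$$\boxed{\,E_m\ \ge\ 1-\frac{\mathcal N_jB_{m-2j}}{1-(\mathcal N_j-1)B_{m-2j}}\,}\tag{8}$$

*whenever the denominator is positive.* No ergodicity is assumed. The bound covers any number of filaments, extended cores and solid rotation.

Equation (8) shows that the dip is transient. For a Lambertian wall and $\kappa\tau=1$, Eq. (5) gives $\eta\simeq0.44$, so $\eta^{m/2}$ falls by a third with each transit time. For a wall with long memory, take $\mu\to1$ at fixed $\kappa\tau$ and fixed $z=\epsilon\bar t/\tau$. The last expression in Eq. (7) then tends to $(1+z)e^{-z}$.

The proof applies to any network of ray segments. In the same limit, a ring with one reflector reaches a dip of depth $(2z/3\pi)e^{-z}$. Neither the exponent nor the linear growth of the prefactor can thus be improved in this class.

Equation (2) behaves in the opposite way. If $\beta\propto t$, it gives $E\to0$ at $\alpha=1/(4\beta)$, a dip that deepens to total extinction. This also holds after gating at fixed $\kappa$, since the relative width of the gate tends to zero. Equation (8) excludes that behavior for every wall with $\mu<1$.

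This does not conflict with the dip measured in Ref. [7], at 12 to 19 transit times. In a disk of radius $R$ with a central filament, a flight sweeps angle at a mean rate between $c/R$ and $\pi c/2R$. Closed paths that keep their sense of rotation therefore have $|n|$ of order $ct/R$. At $\alpha=2\pi R/[(2+\pi)ct]$ they all have $\cos\Delta\varphi<-0.76$. Wall memory can thus produce both a dip and a linear growth of $\beta$ at early times. Conversely, a measured dip that violates Eq. (8) for some $\mu$ proves that the wall has more memory than $\mu$.

Our second result is the curve that replaces Eq. (2). Take a smooth, strictly convex cavity whose wall has a nonzero diffuse fraction, with the filament anywhere inside. Let $\delta$ be the distance from $\alpha$ to the nearest multiple of $1/2$. *As $\bar t\to\infty$ with $\kappa\tau\le1$,*

$$\sup_\alpha\Big|E_m(\alpha)-1-\Big(1+\frac{4D\delta^2}{\kappa}\Big)^{-m}\Big|\longrightarrow0.\tag{9}$$

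For a narrow gate this is a periodic comb of Gaussians, $E\simeq1+e^{-4D\delta^2\bar t}$. For continuous waves the peaks are Lorentzian.

The constant $D$ is fixed by the geometry and the wall. Let $\Delta(\xi)$ be the signed angle that the flight starting from $\xi$ sweeps around the filament. Let $J$ exchange the two ends of each flight, and let $\bar\tau$ be the mean flight time. Then

$$0<D=\frac2{\bar\tau}\min_{v-Jv=\Delta}\Big\langle v,\frac{1-W}{1+W}\,v\Big\rangle_\sigma\ \le\ \frac{\langle\Delta^2\rangle_\sigma}{2\epsilon\bar\tau}.\tag{10}$$

The reborn cone therefore has width $(4D\bar t)^{-1/2}$ in $\alpha$, whereas Eq. (2) with $\beta\propto t$ gives a width of order $1/t$.

For a disk with a central filament, Maxwell's wall attains the upper bound in Eq. (10):

$$D=\frac{1+p}{1-p}\,\frac{4(\pi-2)}{\pi}\,\frac cR.\tag{11}$$

Among these walls of given memory, it therefore gives the narrowest rebirth. The first factor is Smoluchowski's, familiar from Knudsen diffusion in channels [10].

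This geometry can also be solved at all times. Let a cosine-law transducer on the wall have a smooth aperture $w(\theta)$, and put $\hat w(q)=\int w(\theta)e^{iq\theta}d\theta$. Up to a constant that cancels in $E$,

$$\int_0^\infty e^{-st}C(t)\,dt=\sum_{q\in\mathbb Z+2\alpha}\frac{|\hat w(q)|^2M(q,s)}{1-(1-p)M(q,s)},\tag{12}$$

$$M(q,s)=\frac14\int_{-\pi}^{\pi}\frac{|\sin(\Delta/2)|\,d\Delta}{\exp\big(s\tau|\sin(\Delta/2)|-iq\Delta\big)-p},\qquad\tau=\frac{2R}c .$$

Setting $\alpha=0$ gives the background. One wall parameter $p$ then fixes $E$ for all circulations and times. The related zero-flux problem for a diffuse disk was solved in Ref. [11].

Equation (1) neglects diffraction by the vortex core, but the mechanism behind Eq. (7) does not require this. We show in the Supplemental Material that the same bound holds for arbitrary unitary wave propagation between an odd number of independent reciprocal reflections. Our results do not include higher-order interference corrections, such as those arising near the Heisenberg time, and we have not refitted the data of Ref. [7].

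In summary, the reciprocity of the wall limits the dip however strongly the flow breaks reciprocity. The depth of the dip decays exponentially, at a rate set by the negative spectrum of the reflection operator. The rebirth at half-integer circulation survives at late times, with the line shape (9) and the diffusion constant (10).

## Supplemental Material

The first three subsections prove Eqs. (6)–(8) and their optimality. The last three prove Eqs. (9)–(12) and the extension to waves.

### Spectrum of the gated transport operator

Let $T=\kappa\int_0^\infty e^{-\kappa t}\mathcal T_t\,dt$. The semigroup property gives $C_m=\langle g,PT^mg\rangle$. We show that

$$K=PT\quad\text{is self-adjoint and}\quad-\eta\le K\le1.\tag{S1}$$

Label a phase-space point by $(\xi,x)$, where $0<x<\tau_\xi$ is the time since the last reflection and $\tau_\xi\le\tau$ is the flight time. The Liouville measure is proportional to $d\sigma\,dx$, and we drop the constant in operator estimates. The involution $J$ preserves $\sigma$, and $(Pf)(\xi,x)=f(J\xi,\tau_\xi-x)$.

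Let $\varphi(\xi,x)$ be the phase gathered since the wall, and $\varphi_\xi$ its value at the far end. Multiplication by $\exp[-i\varphi(\xi,x)+i\varphi_\xi/2]$ commutes with $P$, because the phase is odd under reversal. It removes the phases from the flights and replaces $W$ by $e^{i\varphi_\xi/2}We^{-i\varphi_\xi/2}$, which has the same spectrum. It therefore suffices to treat free flights with a self-adjoint $W$ obeying Eq. (3).

We first replace $W$ by $rW$ with $r<1$, which preserves Eq. (3). Then $f=Tu$ solves

$$f'+\kappa f=\kappa u,\qquad a=Wb,\qquad a(\xi)=f(\xi,0),\quad b(\xi)=f(J\xi,\tau_\xi).\tag{S2}$$

The boundary values $a,b$ lie in $L^2(\sigma)$, because their series over reflections converges geometrically. For two such solutions, integration by parts gives

$$\kappa\big(\langle u_1,Pf_2\rangle-\langle f_1,Pu_2\rangle\big)=\langle b_1,Wb_2\rangle_\sigma-\langle Wb_1,b_2\rangle_\sigma=0 .$$

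Hence $K$ is self-adjoint.

Put $H=P(\kappa+\partial_x)$ and split $f=f_e+f_o$ into parts even and odd under $P$. Since $\partial_x$ exchanges these parities,

$$Hf=(\kappa f_e+f_o')-(\kappa f_o+f_e'),$$

where the first bracket is even and the second is odd. We expand, integrate $\langle f_o',f_e\rangle$ by parts and use $\Lambda^2-\kappa^2=\omega^2$. This gives

$$\begin{aligned}\mathrm{Re}\langle(H-\kappa)f,(H+\Lambda)f\rangle={}&\|f_e'-(\Lambda-\kappa)f_o\|^2+\|f_o'\|^2-\omega^2\|f_o\|^2\\&+\tfrac12(\Lambda+\kappa)\big(\|b\|^2-\|a\|^2\big).\end{aligned}\tag{S3}$$

Two inequalities control the right side. First, Eq. (3) implies $1-W^2\ge\epsilon(1-W)^2$, so

$$\|b\|^2-\|a\|^2\ge\epsilon\|a-b\|^2 .$$

Second, on each flight let $k(x)=\omega\tan[\omega(x-\tau_\xi/2)]$, which satisfies $k'=\omega^2+k^2$. Expanding $\int|f_o'+kf_o|^2dx\ge0$ gives

$$\int\big(|f_o'|^2-\omega^2|f_o|^2\big)dx\ge-\omega\tan\frac{\omega\tau_\xi}2\,\big(|f_o(0)|^2+|f_o(\tau_\xi)|^2\big).$$

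The last bracket has $\sigma$-integral $\frac12\|a-b\|^2$. Since $\tau_\xi\le\tau$, Eq. (5) now shows that expression (S3) is nonnegative.

We have $Hf=\kappa Pu$ and $Pf=Ku$. The left side of Eq. (S3) therefore equals $\kappa\Lambda\langle u,(1-K)(\eta+K)u\rangle$, which proves Eq. (S1) for $r<1$.

Finally, let $r\to1$. The sum over paths is dominated by the flow-free sum, which converges by monotone convergence and $\|T\|\le1$. Thus $T$ converges weakly, and Eq. (S1) persists.

### Reduction to rings

**Lemma.** *Let $P$ be a self-adjoint involution on a Hilbert space $\mathcal H$. Let $K$ be self-adjoint with $-\eta\le K\le1$, where $0<\eta<1$. Then, for any vector $g$, the numbers $\langle g,K(PK)^{m-1}g\rangle$ have the form (6), with total trace $\|g\|^2$. For odd $m$ they are at least $-B_m\|g\|^2$.*

We enlarge the space in the spirit of Sz.-Nagy's dilation theory [12]. Take copies $\mathcal H_0=\mathcal H,\mathcal H_1,\mathcal H_2,\dots$. Let $\hat P$ act as $P$ on $\mathcal H_0$ and exchange $\mathcal H_{2j-1}$ with $\mathcal H_{2j}$ for $j\ge1$. Let $\hat K$ act on $\mathcal H_0\oplus\mathcal H_1$, and on each $\mathcal H_{2j}\oplus\mathcal H_{2j+1}$ with $j\ge1$, respectively as

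$$\begin{pmatrix}K&V\\V&1-\eta-K\end{pmatrix},\qquad\begin{pmatrix}0&\sqrt\eta\\ \sqrt\eta&1-\eta\end{pmatrix},\qquad V=\sqrt{(1-K)(\eta+K)} .$$

Both blocks have commuting entries, trace $1-\eta$ and determinant $-\eta$. Hence $(\hat K-1)(\hat K+\eta)=0$.

The product $\hat P\hat K$ sends $f\in\mathcal H_0$ to $PKf\in\mathcal H_0$ plus a vector in $\mathcal H_2$. It sends $\mathcal H_{2j}$ into $\mathcal H_{2j+2}$ for $j\ge1$. Whatever leaves $\mathcal H_0$ thus never returns, and

$$\langle g,\hat P(\hat P\hat K)^mg\rangle=\langle g,K(PK)^{m-1}g\rangle .$$

Both $\hat P$ and $\hat K$ are affine functions of orthogonal projections. By Halmos's two-subspace theorem [13], such a pair is a direct integral of the $2\times2$ pairs $(P_\phi,K_0)$ and of one-dimensional pairs. The latter are diagonal entries of the blocks $\phi=0,\pi$. Decomposing $g$ gives Eq. (6).

The matrix $X=P_\phi K_0$ has determinant $\eta$ and trace $2\sqrt\eta\,y$, where $y=(1+\eta)\cos\phi/(2\sqrt\eta)$. The Cayley-Hamilton theorem, with $U_{-1}=0$, gives

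$$A_m=P_\phi X^m=\eta^{(m-1)/2}U_{m-1}(y)K_0-\eta^{m/2}U_{m-2}(y)P_\phi.\tag{S4}$$

Thus $\mathrm{tr}A_m=2h\eta^{m/2}U_{m-1}(y)$ and $\det A_m=-\eta^m$. The lower eigenvalue is

$$\eta^{m/2}\Big[hU_{m-1}(y)-\sqrt{1+h^2U_{m-1}(y)^2}\Big].$$

It increases with $U_{m-1}(y)$, so for odd $m$ it is at least $-B_m$. This proves the lemma.

For odd $m\ge3$, the polynomial $U_{m-1}$ is even and positive for $|y|\ge1$. On $0<\vartheta\le\pi/2$, the value $U_{m-1}(\cos\vartheta)=\sin m\vartheta/\sin\vartheta$ can be negative only for $\vartheta>\pi/m$. Hence $s_m\le1/\sin(\pi/m)\le m/2$. Also $B_1=\eta$. Together with Eq. (S1), this proves Eqs. (6) and (7).

Self-adjointness of $K$ means $T^\dagger P=PT$, so

$$C_m=\langle T^jg,PT^{m-2j}\,T^jg\rangle .$$

Phases can only reduce a sum of positive weights, so $|T^jg|\le g_j$ pointwise. Therefore $C_m\ge-B_{m-2j}\mathcal N_j\langle g\rangle^2$.

Without flow, the self-adjoint operator $PT^{m-2j}$ fixes the constant function, and $\langle g_j\rangle=\langle g\rangle$. Applying the lemma to $g_j-\langle g\rangle$ gives

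$$L_m\ge\langle g\rangle^2\big[1-(\mathcal N_j-1)B_{m-2j}\big].$$

The two estimates give Eq. (8).

### Optimality of the decay rate

Consider a ring of travel time $\tau$ around the filament, with one reflector of transmission $(1+\mu)/2$. Its wall operator has eigenvalues $1$ and $-\mu$. Place the cut at the reflector and take $g=1$, so that $L=1$.

After a time $j\tau$, every ray has met the reflector exactly $j$ times. Equation (S4) applies with $\eta$ replaced by $\mu$, with $\phi=4\pi\alpha$, and with $g$ even under reversal. It gives

$$C(j\tau)=\mu^{j/2}\Big[\cos j\vartheta+\frac{1-\mu}{2\sqrt\mu}\,\frac{\sin j\vartheta}{\sin\vartheta}\Big],\qquad\cos\vartheta=\frac{1+\mu}{2\sqrt\mu}\cos4\pi\alpha .$$

Between these times $C$ is linear.

Choose $\alpha$ so that $\vartheta=3\pi\epsilon/(2z)$, and let $\epsilon\to0$ at fixed $\kappa\tau$ and $z$. The function $C$ converges locally uniformly in $\epsilon t/\tau$. Since $m\to\infty$, the gate concentrates at $\epsilon t/\tau=z$. Hence $E_m-1\to-(2z/3\pi)e^{-z}$.

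In the same limit, Eq. (5) gives $\eta=1-2\epsilon/(\kappa\tau)+O(\epsilon^2)$. Thus $(1+hm)\eta^{m/2}\to(1+z)e^{-z}$.

### Late-time line shape

We use one result on stochastic billiards. In a bounded Lipschitz domain with almost everywhere $C^1$ boundary, the cosine-law chain of wall points is reversible. It converges exponentially in total variation, uniformly in its initial law (Ref. [14], Theorem 2.1). Its transition operator $\Pi J\Pi$ therefore has norm $\gamma<1$ on functions of zero mean.

*Diffusion constant.* Successive flights $\xi_0,\xi_1,\dots$ form a Markov chain with transition operator $JW$. On functions of zero mean,

$$\|WJW\|\le1-(1-p)^2(1-\gamma)<1 .$$

The chain is thus ergodic. Since $J\Delta=-\Delta$, the equation $\chi-JW\chi=\Delta$ has a solution in $L^2(\sigma)$. Following Gordin and Lifšic [15], write

$$\sum_{j<N}\Delta(\xi_j)=\sum_{j<N}\big[\chi(\xi_{j+1})-JW\chi(\xi_j)\big]+\chi(\xi_0)-\chi(\xi_N).$$

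The sum on the right is a martingale with stationary ergodic increments of variance $\|\chi\|^2-\|W\chi\|^2$, so it obeys the central limit theorem. The remainder is $o(\sqrt N)$ almost surely.

For a ray started uniformly in phase space, $\xi_0$ has bounded density with respect to $\sigma$, and this density is forgotten exponentially fast. The number of flights up to time $t$ is $t/\bar\tau+o(t)$. Doob's maximal inequality allows it to be replaced by $t/\bar\tau$. The loop number satisfies $2\pi n_t=\sum\Delta(\xi_j)+O(1)$. Hence

$$\frac{2\pi n_t}{\sqrt t}\ \text{is asymptotically centered Gaussian with variance}\ 2D=\frac{\|\chi\|^2-\|W\chi\|^2}{\bar\tau}.\tag{S5}$$

Put $Y=(1-W)/(1+W)$ and $v=(1+W)\chi/2$. The equation for $\chi$ becomes

$$(v-Jv)+(Yv+JYv)=\Delta .$$

Its parts odd and even under $J$ are $v-Jv=\Delta$ and $JYv=-Yv$. Variations that preserve the first condition are even under $J$, and hence orthogonal to $Yv$. Since $Y\ge0$, this $v$ is a minimizer in Eq. (10), and $\|\chi\|^2-\|W\chi\|^2=4\langle v,Yv\rangle_\sigma$. The trial function $\Delta/2$ and the inequality $Y\le1/\epsilon$ give the upper bound.

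*Near a peak.* Suppose that $\bar t\to\infty$ with $\delta^2\bar t$ bounded. Replace $g$ by $g^{(s)}=s^{-1}\int_0^s\mathcal T_tg\,dt$. Path reversal gives $\mathcal T_t^\dagger P=P\mathcal T_t$, so this only averages the gate over shifts of at most $2s$. The resulting change in $C_m$ is

$$O\big(s\max G_m\big)=O\big(s\sqrt{\kappa/\bar t}\big)\to0 .$$

At fixed $s$, the function $g^{(s)}$ tends in $L^2$ to its flow-free value, because $\delta\to0$. By the mean ergodic theorem, that value tends to $\langle g\rangle$ as $s\to\infty$. Therefore $L_m\to\langle g\rangle^2$, and

$$E_m-1=\int G_m(t)\,\mathbb E\,e^{4\pi i\delta n_t}\,dt+o(1)=\int G_m(t)\,e^{-4D\delta^2t}\,dt+o(1).\tag{S6}$$

The second step uses Eq. (S5) and the tightness of $t/\bar t$ in $(0,\infty)$ under the gates $G_m$. The last integral equals $(1+4D\delta^2/\kappa)^{-m}$.

*Away from the peaks.* Let $J_\alpha$ be $J$ multiplied by the phase factor of the flight. The symbol $\lesssim$ hides constants that depend only on the cavity, the wall and the filament position. We claim that every function $\psi$ of the wall point alone satisfies

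$$\delta^2\|\psi\|^2\lesssim\|(1-J_\alpha)\psi\|^2.\tag{S7}$$

Choose three short arcs $I_1,I_2,I_3$ such that every triangle with one vertex in each encloses the filament. By strict convexity, they can be chosen with the cosine-law kernel between them bounded below.

Going around such a triangle bounds $|1-e^{4\pi i\alpha}|\,|\psi(x_1)|$ by the sum of three values of $|(1-J_\alpha)\psi|$. Since $|1-e^{4\pi i\alpha}|\ge8\delta$, squaring and integrating gives

$$\delta^2\int_{I_1}|\psi|^2\lesssim\|(1-J_\alpha)\psi\|^2 .$$

Moreover,

$$2(1-\gamma)\,\mathrm{Var}|\psi|\le\big\|(1-J)|\psi|\big\|^2\le\|(1-J_\alpha)\psi\|^2 .$$

These two estimates prove Eq. (S7).

Now let $f=Tu$, again with a loss factor $r<1$ at the wall. Keep the phases on the flights, and put $d=u-f$ and $Q=\|b\|^2-\|a\|^2$. Integrating the transport equation along each flight gives

$$\|u\|^2-\|f\|^2=\|d\|^2+Q/\kappa,$$

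$$\|b-J_\alpha a\|^2\le\kappa^2\tau\|d\|^2,\qquad\|f\|^2\le2\tau\|a\|^2+2\kappa^2\tau^2\|d\|^2 .$$

Take $\psi=\Pi b$. Since $W\Pi=\Pi$ and $\|W(1-\Pi)\|\le p$, we have $\|b-\psi\|^2+\|a-\psi\|^2\lesssim Q$, uniformly in $r$. Equation (S7) and $\kappa\tau\le1$ then yield

$$\delta^2\|f\|^2\lesssim\kappa\big(\|u\|^2-\|f\|^2\big).$$

Letting $r\to1$ gives $\|T\|^2\le(1+c_0\delta^2/\kappa)^{-1}$ for some $c_0>0$. Hence

$$|C_m|\le\langle g^2\rangle\,(1+c_0\delta^2\bar t)^{-1/2}.\tag{S8}$$

Comparison with Eq. (S6) at large fixed $\delta^2\bar t$ shows that $D>0$. Thus both $E_m-1$ and $(1+4D\delta^2/\kappa)^{-m}$ vanish when $\delta^2\bar t\to\infty$. Any sequence of parameters has a subsequence on which $\delta^2\bar t$ is bounded or diverges, so Eq. (9) follows.

### Circular cavity with a central filament

Under the cosine law, $\Delta\in(-\pi,\pi)$ has density $\frac14|\sin(\Delta/2)|$, and the flight lasts $\tau|\sin(\Delta/2)|$. Hence $\langle\Delta^2\rangle_\sigma=4(\pi-2)$ and $\bar\tau=\pi R/2c$. For Maxwell's wall, $W\Delta=-p\Delta$. Then $Y\Delta$ is odd under $J$, so $v=\Delta/2$ is a minimizer. This gives Eq. (11).

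Specular reflections preserve $\Delta$, so a path consists of runs of identical flights separated by diffuse reflections. Give each flight the weight $Z=\exp(iq\Delta-s\tau|\sin(\Delta/2)|)$. One run contributes

$$\Big\langle\sum_{j\ge1}p^{j-1}Z^j\Big\rangle_\sigma=M(q,s).$$

Each diffuse reflection contributes $1-p$. Summing over the number of runs gives $M/[1-(1-p)M]$, which converges for $s>0$. This is the Fourier-Laplace transform of the distribution of the total swept angle and the arrival time.

Convolution with the emitting and receiving apertures multiplies this transform by $|\hat w(q)|^2$. The interference term samples the convolved distribution at the angles $2\pi n$, with weights $e^{4\pi i\alpha n}$. Poisson's summation formula then gives Eq. (12).

### Exact propagation between reflections

Let $F$ be any unitary matrix describing wall-to-wall propagation, including diffraction by the core. Let $S_1,\dots,S_m$ be independent, identically distributed, symmetric unitary reflection matrices. For a unit transducer mode $\psi$, the direct and reversed amplitudes are

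$$\mathcal A=\psi^TFS_mF\cdots S_1F\psi,\qquad\tilde{\mathcal A}=\psi^TFS_1F\cdots S_mF\psi .$$

On matrices with the Hilbert-Schmidt inner product, define

$$\mathsf PX=(FX\bar F)^T,\qquad\mathsf WX=\mathbb E\,[SX^TS^\dagger].$$

The map $\mathsf P$ is unitary and squares to the identity, so it is self-adjoint. The same holds for each map $X\mapsto SX^TS^\dagger$. Hence $\mathsf W$ is a self-adjoint contraction.

Transposing $\tilde{\mathcal A}$ and using independence gives, with $X=\psi\psi^\dagger$,

$$\mathbb E\,[\mathcal A\tilde{\mathcal A}^*]=\langle X,\mathsf P(\mathsf W\mathsf P)^mX\rangle=\langle\mathsf PX,\mathsf W(\mathsf P\mathsf W)^{m-1}\mathsf PX\rangle .$$

Suppose that $\mathsf W\ge-\mu$ with $0<\mu<1$. For odd $m$, the lemma gives $\mathbb E[\mathcal A\tilde{\mathcal A}^*]\ge-B_m$, with $B_m$ evaluated at $\eta=\mu$, whatever the propagator $F$.
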